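\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sx}{\mathsf{x}}

\title{Exponential Complexity of Test Cover\\ with Bounded and Unbounded Test Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of {\sc Test Cover} is a hypergraph with $n$ vertices and $m$
edges. The task is to select as few edges as possible so that no two vertices
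lie in exactly the same selected edges. While {\sc Set Cover} is solvable in
time $2^n(n+m)^{O(1)}$, the best known algorithm for {\sc Test Cover} takes
time $2^{O(n\log n)}m^{O(1)}$, and it has been open whether single-exponential
time is possible.

We prove that it is not: {\sc Test Cover} has no $2^{O(n)}m^{O(1)}$ algorithm
unless FPT${}={}$W[1]. The same holds for {\sc Locating-Dominating Set}
parameterized by the vertex cover number. In contrast, we solve
{\sc Test Cover} in time $(\log m)^{O(n)}$, which is $2^{O(n\log\log n)}$ when
there are polynomially many edges. More generally, if the edges have at most
$r$ vertices, we decide whether there is a test cover of size $n-k$ in time
$\min\{r,k,\log m\}^{O(k)}(n+m)^{O(1)}$. This answers a question of Crowston,
Gutin, Jones, Muciaccia and Yeo. The algorithms rest on a representative sets
theorem for test covers, which we show to be optimal up to a constant factor in
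the exponent.
\end{abstract}

\section{Introduction}

Let $H=(V,\cE)$ be a hypergraph with $n$ vertices and $m$
edges\footnote{Vertices and edges are often called \emph{items} and
\emph{tests}. Further terminology is collected in Section~\ref{sec:prelim}.}.
An edge \emph{separates} two vertices if it contains exactly one of them, and
$\cT\subseteq\cE$ is a \emph{test cover} if every two vertices are separated by
some member of $\cT$. The {\sc Test Cover} problem asks for a smallest test
cover. As usual, we assume that in an instance of the problem $\cE$ is itself a
test cover. We write $r\ge 2$ for an upper bound on the size of the edges, and
{\sc Test-$r$-Cover} for the problem in which $r$ is fixed.

The problem is that of choosing a few yes/no attributes which tell a given set
of objects apart. It occurs in diagnosis, fault detection and protein
identification, and in applications the edges are often small \cite{De,MS85}.
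It is NP-hard \cite{GJ79}, and it can be approximated within factors
$O(\log n)$ \cite{MS85} and $O(\log r)$ \cite{De}.

Viewing {\sc Test Cover} as {\sc Set Cover} on the pairs of vertices gives an
exact algorithm with running time $2^{O(n^2)}$. Chakraborty, Foucaud, Majumdar
and Tale \cite{CFMT} improved this to $2^{O(n\log n)}m^{O(1)}$ by dynamic
programming over the partitions of $V$. They obtained the analogous bound for
{\sc Locating-Dominating Set} parameterized by the vertex cover number. Their
lower bound excludes only subexponential time, and it assumes the Exponential
Time Hypothesis (ETH), whose refutation has since been announced
\cite{Claude,OpenAI}. Thus it remained open whether {\sc Test Cover} can be
solved in time single-exponential in $n$, as {\sc Set Cover} can.

The same question arises for the parameterization below the bound $n$. Bondy
\cite{Bon72} showed that $n-1$ edges always suffice, which suggests the
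following problem with parameter $k$.
\begin{description}
\item[{\sc TestCover}$(n-k)$:] Do some $n-k$ or fewer edges form a test cover?
\end{description}
This problem is fixed-parameter tractable \cite{CGJSY}, but it has no
polynomial kernel unless coNP${}\subseteq{}$NP/poly \cite{GMY}. Crowston,
Gutin, Jones, Muciaccia and Yeo \cite{CGJMY} found a polynomial kernel for
every fixed $r$, and asked whether the problem can be solved in time
$f(r)^{O(k)}(n+m)^{O(1)}$ for some function $f$. Basavaraju, Francis, Ramanujan
and Saurabh \cite{BFRS} reduced the number of vertices to $O(k^7)$ and deduced
an algorithm with running time $2^{O(k^2)}(n+m)^{O(1)}$. Their reduction can be
combined with \cite{CFMT} to give $2^{O(k\log k)}(n+m)^{O(1)}$. We know of no
better published bound, even for fixed $r\ge 3$.

In this paper we answer both questions. We prove that {\sc Test Cover} cannot
be solved in time $2^{O(n)}m^{O(1)}$ unless FPT${}={}$W[1]
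(Theorem~\ref{thm:hard}). Under the stronger assumption that
$\kappa\times\kappa$ {\sc Clique} has no $2^{o(\kappa\log\kappa)}$ algorithm
\cite{LMS,Szeider}, we exclude time $2^{o(n\sqrt{\log n})}m^{O(1)}$. The first
bound carries over to {\sc Locating-Dominating Set}
(Corollary~\ref{cor:lds}). None of our proofs uses ETH or its refutation. For
other recent running-time lower bounds based on FPT${}\ne{}$W[1], see
\cite{KK,Molter}.

On the positive side, we solve {\sc Test Cover} in time $(\log m)^{O(n)}$
(Theorem~\ref{thm:n}). This improves on \cite{CFMT} whenever
$m=2^{n^{o(1)}}$, and it gives $2^{O(n\log\log n)}$ on all instances with
polynomially or quasi-polynomially many edges. We also solve
{\sc TestCover}$(n-k)$ in time $\min\{r,k,\log m\}^{O(k)}(n+m)^{O(1)}$
(Theorem~\ref{thm:k}). So the question of \cite{CGJMY} has a positive answer
with $f(r)=r$, while by our lower bound $f$ cannot be a constant unless
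FPT${}={}$W[1].

Both algorithms come from one combinatorial result (Theorem~\ref{thm:cert}).
Suppose that each of two parties holds a set of edges. If the union of the two
sets is a test cover, then this can be proved to them with
$O(n\log\log(n+m))$ bits, and also with $O(n\log r)$ bits. In comparison,
describing the partition of $V$ induced by one of the sets may take
$\Omega(n\log n)$ bits. We turn these short proofs into algorithms by the
method of representative sets, which goes back to Monien \cite{Monien}; our
certificates play the role of the separating collections of Fomin et al.\
\cite{FLPS}. To construct them we use random colourings as in \cite{AYZ}, and
the familiar decomposition of a sparse graph into logarithmically many layers
of low degree \cite{BE}. The lower bounds come from a gadget in which $n$
vertices carry out $\Theta(\log n)$ equality tests at once, each on $n/4$ bits.
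It was suggested by the dense graphs decomposable into large induced matchings
of Alon, Moitra and Sudakov \cite{AMS}, although we do not use their results.

Section~\ref{sec:prelim} contains notation and two simple lemmas. We construct
the certificates in Section~\ref{sec:cert}, and derive the algorithms in
Sections~\ref{sec:n} and~\ref{sec:k}. The lower bounds are proved in
Section~\ref{sec:hard}, which can be read on its own. Section~\ref{sec:d} lists
open problems.

{\bf Basics on Parameterized Complexity.} A problem with parameter $k$ belongs
to the class FPT if instances $I$ can be decided in time $f(k)|I|^{O(1)}$ for
some computable $f$. The {\sc Clique} problem, parameterized by the size
$\kappa$ of the clique, is W[1]-complete, so it belongs to FPT if and only if
FPT${}={}$W[1]; see \cite{Book}. In $\kappa\times\kappa$ {\sc Clique}
\cite{LMS} the input is a graph on the cells of a $\kappa\times\kappa$ array,
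and we seek a clique with one cell in each row. All our algorithms and
reductions are deterministic.

\section{Terminology, notation and preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$, and take logarithms to base 2. In bounds of the
form $\rho^{O(n)}$, the base $\rho$ is understood to be at least 2.

Given $\cT\subseteq\cE$, call two vertices equivalent if no edge of $\cT$
separates them. The equivalence classes are the \emph{classes} of $\cT$, and
$\cl(\cT)$ is their number. An edge \emph{cuts} $X\subseteq V$ if it separates
two vertices of $X$. Replacing an edge by its complement affects none of these
notions. We call $H$ \emph{$r$-bounded} if, for every edge $e$, either $e$ or
$V\setminus e$ has at most $r$ vertices.

\begin{lemma}[\cite{Bon72}]\label{lem:bondy}
Let $X$ be a nonempty set of vertices, every two of which are separated by
$\cT$. Then every two of them are separated by some subset of $\cT$ with at
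most $|X|-1$ edges.
\end{lemma}
\begin{proof}
Repeatedly add an edge that separates two vertices of $X$ not yet separated.
Each step increases the number of classes meeting $X$.
\end{proof}

By a \emph{collection} we mean a set of subsets of $\cE$. A subcollection
$\fR\subseteq\fS$ \emph{represents} $\fS$ if the following holds for every
$\cB\subseteq\cE$: if $\cA\cup\cB$ is a test cover for some $\cA\in\fS$, then
$\cA'\cup\cB$ is a test cover for some $\cA'\in\fR$. Taking $\cB=\emptyset$, we
see that $\fR$ then contains a test cover if and only if $\fS$ does.
Representation is clearly transitive. Define
$\fS_1\otimes\fS_2=\{\cA_1\cup\cA_2:\cA_1\in\fS_1,\ \cA_2\in\fS_2\}$.

\begin{lemma}\label{lem:rules}
If $\fR_i$ represents $\fS_i$ for $i=1,2$, then $\fR_1\cup\fR_2$ represents
$\fS_1\cup\fS_2$, and $\fR_1\otimes\fR_2$ represents $\fS_1\otimes\fS_2$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $\cA_1\cup\cA_2\cup\cB$ be a
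test cover with $\cA_i\in\fS_i$. Replace $\cA_1$ by some $\cA_1'\in\fR_1$ that
completes $\cA_2\cup\cB$ to a test cover. Then replace $\cA_2$ by some
$\cA_2'\in\fR_2$ that completes $\cA_1'\cup\cB$.
\end{proof}

\section{Short certificates for test covers}\label{sec:cert}

In this section $\cE$ need not be a test cover. Given $\cA,\cB\subseteq\cE$, we
want a short description of a way to share out the pairs of vertices between
$\cA$ and $\cB$, so that each side separates the pairs that it receives.

An \emph{$(L,Q)$-labelling} is a map $\lambda:V\to[L]\times[Q]$. It assigns
every pair of distinct vertices $u,v$ to one of two sides, as follows. Let
$\lambda(u)=(i,x)$ and $\lambda(v)=(j,y)$, where $i\le j$.
\begin{itemize}
\item If $i<j$ or $x=y$, the pair is \emph{left} for odd $i$ and \emph{right}
for even $i$.
\item If $i=j$ and $x\ne y$, the pair is \emph{right} for odd $i$ and
\emph{left} for even $i$.
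\end{itemize}
A \emph{certificate} is a triple $(\cF_1,\cF_2,\lambda)$, where
$\cF_1,\cF_2\subseteq\cE$ and $\lambda$ is a labelling. We say that $\cA$
\emph{fits it on the left} if $\cF_1\subseteq\cA$ and $\cA\cup\cF_2$ separates
every left pair. Similarly, $\cB$ \emph{fits it on the right} if
$\cF_2\subseteq\cB$ and $\cB\cup\cF_1$ separates every right pair. Each
condition can be checked in polynomial time. If both hold, then $\cA\cup\cB$ is
a test cover. We will prove the converse for a short list of certificates.

Suppose that $\cA\cup\cB$ is a test cover, and let $\cF\subseteq\cA\cup\cB$.
Call the classes of $\cA\cup\cF$ \emph{rows} and the classes of $\cB\cup\cF$
\emph{columns}. Let $\Gamma_\cF$ be the bipartite graph whose \emph{nodes} are
the rows and the columns, in which every $v\in V$ is a \emph{link} joining its
row to its column. This graph has at most $2n$ nodes. It has no parallel links,
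since $\cA\cup\cB$ is a test cover.

An \emph{$(L,Q)$-peeling} of $\Gamma_\cF$ is a sequence of $L$ rounds, after
which no link remains. In round $i$ we colour the remaining nodes with colours
from $[Q]$ and delete a set $N_i$ of nodes, together with their links. We
require that $N_i$ consists of rows if $i$ is odd and of columns if $i$ is
even, and that the remaining neighbours of each node of $N_i$ have distinct
colours.

\begin{lemma}\label{lem:label}
If $\Gamma_\cF$ has an $(L,Q)$-peeling, then there is an $(L,Q)$-labelling
$\lambda$ such that $\cA$ fits $(\cF\cap\cA,\cF\setminus\cA,\lambda)$ on the
left and $\cB$ fits it on the right.
\end{lemma}
\begin{proof}
If the link $v$ is deleted in round $i$, then exactly one of its ends is in
$N_i$. Let $\lambda(v)=(i,x)$, where $x$ is the colour of the other end in that
round. We must show that the vertices of a left pair lie in different rows, and
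those of a right pair in different columns.

Let $u\ne v$ have labels $(i,x)$ and $(j,y)$, with $i\le j$. By symmetry we may
assume that $i$ is odd, so the row $R$ of $u$ is in $N_i$. If $i<j$, then $v$
survives round $i$, and so $v\notin R$. If $i=j$ and $x=y$, then again
$v\notin R$, for otherwise the columns of $u$ and $v$ would be two distinct
neighbours of $R$ with the same colour. If $i=j$ and $x\ne y$, then the columns
of $u$ and $v$ have different colours, and so they are different.
\end{proof}

Small edges give a peeling at once.

\begin{lemma}\label{lem:small}
If $H$ is $r$-bounded, then $\Gamma_\emptyset$ has a $(2,r^2)$-peeling.
\end{lemma}
\begin{proof}
After complementing edges, we may assume that all edges have at most $r$
vertices. Every class of a set of edges lies inside an edge, except possibly
the class of uncovered vertices. Hence there are a row $R_0$ and a column $C_0$
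such that all other nodes have degree at most $r$.

Let $N_1$ consist of all rows other than $R_0$. Say that two columns conflict
if they have a common neighbour in $N_1$. A column other than $C_0$ conflicts
with at most $r(r-1)<r^2$ columns. So we can colour the columns greedily with
$r^2$ colours, starting with $C_0$, in such a way that conflicting columns get
different colours. After $N_1$ is deleted, every column has at most one
neighbour, and we delete all columns in the second round.
\end{proof}

In general $\Gamma_\emptyset$ may be dense. However, a dense part of it yields
a few edges which create many classes, and we can afford to name such edges
explicitly.

\begin{lemma}\label{lem:sparse}
For every integer $s\ge1$ there is a set $\cF\subseteq\cA\cup\cB$ with
$|\cF|\le n/s$ such that every subgraph of $\Gamma_\cF$ with $z$ nodes has at
most $sz$ links.
\end{lemma}
\begin{proof}
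Choose $\cF\subseteq\cA\cup\cB$ to maximize $\cl(\cF)-s|\cF|$. Comparison with
the empty set gives $s|\cF|\le\cl(\cF)-1<n$. Comparison with $\cF\cup\cS$ gives
\begin{equation}\label{eq:max}
\cl(\cF\cup\cS)-\cl(\cF)\le s|\cS|\qquad\text{for all }\cS\subseteq\cA\cup\cB.
\end{equation}

It suffices to consider a connected subgraph with $a\ge1$ rows and $b\ge1$
columns. Let $X\subseteq V$ be its set of links. Every row and every column
lies inside a class of $\cF$, so by connectivity $X$ lies inside a single class
of $\cF$. Apply Lemma~\ref{lem:bondy} to a set containing one vertex from each
of the $a$ rows. This gives at most $a-1$ edges of $\cA\cup\cF$ which separate
these rows from one another. Likewise, at most $b-1$ edges of $\cB\cup\cF$
separate the $b$ columns from one another. Let $\cS$ be the set of all these
edges. Two vertices of $X$ differ in their row or in their column, so $\cS$
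separates them. Hence $\cl(\cF\cup\cS)\ge\cl(\cF)+|X|-1$, and \eqref{eq:max}
gives $|X|\le 1+s(a+b-2)\le s(a+b)$.
\end{proof}

\begin{lemma}\label{lem:peel}
For $s$ and $\cF$ as in Lemma~\ref{lem:sparse}, the graph $\Gamma_\cF$ has a
$(6\lceil\log 2n\rceil,16s^2)$-peeling.
\end{lemma}
\begin{proof}
Suppose that $z\ge1$ nodes remain. Their average degree is at most $2s$, so at
least $z/2$ of them have degree at most $4s$. Colour the nodes independently
and uniformly with $16s^2$ colours, and call a node \emph{good} if its
neighbours have distinct colours. A node of degree at most $4s$ is good with
probability at least $1-\binom{4s}{2}/(16s^2)>1/2$. Hence some colouring has at
least $z/4$ good nodes. Use this colouring for two rounds, deleting first the
good rows and then the good columns. At most $3z/4$ nodes remain. Since
$(3/4)^3<1/2$, no node is left after $3\lceil\log 2n\rceil$ such pairs of
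rounds.
\end{proof}

\begin{theorem}\label{thm:cert}
Let $H$ be an $r$-bounded hypergraph with $n$ vertices and $m$ edges. Let
$s=\lceil\log(n+m)\rceil\ge1$ and
\[
K=\min\{2r^2,\ 768s^3\}^n .
\]
In time $K(n+m)^{O(1)}$ we can list at most $K$ certificates with the following
property. For all $\cA,\cB\subseteq\cE$, the set $\cA\cup\cB$ is a test cover
if and only if some listed certificate is fitted by $\cA$ on the left and by
$\cB$ on the right.
\end{theorem}
\begin{proof}
If $2r^2\le768s^3$, list all $(\emptyset,\emptyset,\lambda)$ in which $\lambda$
is a $(2,r^2)$-labelling, and apply Lemmas~\ref{lem:label} and~\ref{lem:small}.

Otherwise, list all $(\cF_1,\cF_2,\lambda)$ in which $|\cF_1|,|\cF_2|\le n/s$
and $\lambda$ is a $(6\lceil\log 2n\rceil,16s^2)$-labelling, and apply
Lemmas~\ref{lem:label}, \ref{lem:sparse} and~\ref{lem:peel}. Each of $\cF_1$
and $\cF_2$ can be chosen in at most $(m+1)^{n/s}\le2^n$ ways. As
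$\lceil\log 2n\rceil\le 2s$, there are at most $(192s^3)^n$ labellings.
\end{proof}

Note that the peelings are needed only in the proof. The list itself is
obtained by plain enumeration.

\begin{cor}\label{cor:rep}
With $K$ as in Theorem~\ref{thm:cert}, every collection $\fS$ is represented by
a subcollection with at most $K$ members. One can be found in time
$K(|\fS|+1)(n+m)^{O(1)}$.
\end{cor}
\begin{proof}
For each listed certificate, keep one member of $\fS$ that fits it on the left,
if there is any. Suppose that $\cA\in\fS$ and $\cA\cup\cB$ is a test cover.
Take a listed certificate fitted by $\cA$ on the left and by $\cB$ on the
right. The member $\cA'$ kept for it also fits it on the left, so
$\cA'\cup\cB$ is a test cover.
\end{proof}

We refer to the procedure of Corollary~\ref{cor:rep} as \emph{pruning}.

\section{A faster exact algorithm for {\sc Test Cover}}\label{sec:n}

\begin{theorem}\label{thm:n}
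A minimum test cover can be found in time
\[
\min\{r,\log m\}^{O(n)}(n+m)^{O(1)}.
\]
In particular, if $m\le 2^{(\log n)^{O(1)}}$, then it can be found in time
$2^{O(n\log\log n)}$.
\end{theorem}
\begin{proof}
If $m\le n$, try all subsets of $\cE$. Otherwise $\log(n+m)\le1+\log m$, and so
$K=\min\{r,\log m\}^{O(n)}$.

Let $\fS_c$ be the collection of all sets of at most $c$ edges. Then
$\fS_{c+1}=\fS_c\otimes\fS_1$. Put $\fR_0=\{\emptyset\}$, and obtain
$\fR_{c+1}$ by pruning $\fR_c\otimes\fS_1$. By Lemma~\ref{lem:rules} and
induction, $\fR_c$ represents $\fS_c$. Hence the first $\fR_c$ to contain a
test cover contains a minimum one. By Lemma~\ref{lem:bondy} there are fewer
than $n$ steps, and each takes time $K^2(n+m)^{O(1)}$.
\end{proof}

\begin{rem}
The theorem also holds for edges with nonnegative weights. Keep a lightest
member for each certificate, and offer the edges one at a time, pruning
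$\fR\otimes\{\emptyset,\{e\}\}$ for each $e\in\cE$ in turn. Moreover, the bound
in terms of $\log m$ never uses the fact that a test has only two outcomes. So
it remains valid when the tests are arbitrary partitions of $V$. This is the
problem of finding a minimum key of a table with $n$ rows and $m$ columns.
\end{rem}

\section{A single-exponential algorithm for\\ {\sc Test-$r$-Cover}$(n-k)$}\label{sec:k}

In this section we replace $n$ by $k$ in the exponent of Theorem~\ref{thm:n}.
We may assume that $2\le k\le n$. Following \cite{CGJSY}, call
$\cT\subseteq\cE$ a \emph{$k$-mini test cover} if $|\cT|\le2k$ and
$\cl(\cT)\ge|\cT|+k$. We need the following facts from \cite{CGJSY}; they are
stated in this form in \cite[Section~6]{CGJMY}.

\begin{lemma}[\cite{CGJSY}]\label{lem:mini}
Let $\cE$ be a test cover.
\begin{enumerate}
\item There is a test cover with at most $n-k$ edges if and only if there is a
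$k$-mini test cover.
\item In polynomial time we can find either a $k$-mini test cover, or a set
$\cF\subseteq\cE$ with $\cl(\cF)<3k$ and the following two properties. Every
edge cuts at most one class of $\cF$. For all edges $e,e'$ and every class $C$
of $\cF$, one of the sets $C\cap e\cap e'$, $C\cap(e\setminus e')$,
$C\cap(e'\setminus e)$ and $C\setminus(e\cup e')$ is empty.
\end{enumerate}
\end{lemma}

Assume that we have found such a set $\cF$, with classes $C_1,\dots,C_l$. By a
\emph{tree on $V$} we mean a rooted binary tree whose leaves are the vertices
of $V$ and in which every internal node has a left and a right child. We
identify each node with the set of leaves below it.

\begin{lemma}\label{lem:tree}
In polynomial time we can replace some edges by their complements and construct
a tree on $V$ with the following properties. Every class $C_i$ is a node. Every
edge $e$ is the disjoint union of a node $I_e$ and a set $D_e$ which is a union
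of classes.
\end{lemma}
\begin{proof}
Fix a vertex $z_i$ in each $C_i$. If $e$ cuts $C_i$, complement $e$ if
necessary so that $z_i\notin e$, and put $I_e=e\cap C_i$. If $e$ cuts no class,
complement it if necessary so that $C_1\subseteq e$, and put $I_e=C_1$. In both
cases $D_e=e\setminus I_e$ is a union of classes.

If $e$ and $e'$ both cut $C_i$, then $z_i\in C_i\setminus(e\cup e')$. So one of
the other three sets in Lemma~\ref{lem:mini} is empty, which means that $I_e$
and $I_{e'}$ are disjoint or nested. Thus the sets $I_e$ and $C_i$ form a
laminar family of nonempty sets. Every such family can be extended to the
family of nodes of a tree on $V$.
\end{proof}

The modified hypergraph is $r$-bounded, and it is an equivalent instance. Order
$V$ from left to right, so that every node is an interval, and number the
classes from left to right.

A $k$-mini test cover needs to separate only $O(k)$ vertices, but we cannot
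afford to guess which. Instead, we guess only how many of them lie in each
class. We then choose the vertices during a pass through the tree, and apply
Theorem~\ref{thm:cert} to their indices.

\begin{theorem}\label{thm:k}
{\sc TestCover}$(n-k)$ can be solved in time
\[
\min\{r,k,\log m\}^{O(k)}(n+m)^{O(1)}.
\]
\end{theorem}
\begin{proof}
If $m\le k$, try all subsets of $\cE$. So let $m>k$, and apply
Lemmas~\ref{lem:mini} and~\ref{lem:tree}. The answer is {\sc Yes} if and only
if, for some $t\le2k$, there are $q=t+k$ vertices which are pairwise separated
by a set of at most $t$ edges. We try all values of $t$ and all nondecreasing
maps $\varphi:[q]\to[l]$, where $\varphi(j)$ is intended to be the index of the
class of the $j$th of these vertices. Since $q,l\le3k$, there are at most
$2^{6k}$ maps for each $t$. Fix $t$ and $\varphi$.

Let $J$ be an interval of $[q]$, possibly empty, and let $X$ be a node. A
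\emph{placement} of $J$ in $X$ is a strictly increasing map $\pi:J\to X$ such
that $\pi(j)\in C_{\varphi(j)}$ for all $j\in J$. We must decide whether there
are a placement $\pi$ of $[q]$ in $V$ and a set $\cT$ of at most $t$ edges such
that $\{\pi^{-1}(e):e\in\cT\}$ is a test cover of $[q]$.

For an edge $e$, put $D_e^*=\{j\in[q]:C_{\varphi(j)}\subseteq D_e\}$. If $\pi$
is a placement of $J$ in $X$ and $I_e\subseteq X$, put
\[
e^\pi=\pi^{-1}(I_e)\cup D_e^* .
\]
Here $\pi^{-1}(I_e)$ is an interval, because $I_e$ is an interval and $\pi$ is
increasing. If $J=[q]$ and $X=V$, then $e^\pi=\pi^{-1}(e)$.

Let $H^*=([q],\cE^*)$, where $\cE^*$ consists of those sets $J'\cup D_e^*$,
with $J'$ an interval of $[q]$ and $e\in\cE$, which have at most $r$ elements
or miss at most $r$ elements of $[q]$. Then $\pi^{-1}(e)\in\cE^*$ for every
placement $\pi$ of $[q]$ in $V$ and every edge $e$. The hypergraph $H^*$ is
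$\min\{r,q\}$-bounded and has at most $m(q+1)^2$ edges. As $m>k$, the number
$K$ given by Theorem~\ref{thm:cert} for $H^*$ is
$\min\{r,k,\log m\}^{O(k)}$. From now on, representation and pruning refer to
$H^*$.

For $0\le c\le t$, let $\fS(X,J,c)$ be the collection of all subsets of $\cE^*$
of the form $\{e^\pi:e\in\cT\}$, where $\pi$ is a placement of $J$ in $X$ and
$\cT$ is a set of at most $c$ edges $e$ with $I_e\subseteq X$. Our task is to
decide whether $\fS(V,[q],t)$ contains a test cover of $H^*$.

\begin{description}
\item[Claim:] $\fS(X,J,c)$ is the union of the following collections.
\begin{enumerate}
\item $\{\emptyset\}$, if $X$ is a leaf and $J$ has a placement in $X$.
\item $\fS(X_1,J_1,c_1)\otimes\fS(X_2,J_2,c_2)$, if $X$ has left child $X_1$
and right child $X_2$. Here we take all splits of $J$ into an initial part
$J_1$ and a final part $J_2$, and all $c_1,c_2\ge0$ with $c_1+c_2=c$.
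\item $\fS(X,J,c-1)\otimes\{\{J\cup D_e^*\}\}$, if $c\ge1$. Here we take all
edges $e$ with $I_e=X$ and $J\cup D_e^*\in\cE^*$.
\end{enumerate}

{\em Proof of Claim:} Placements of $J_1$ in $X_1$ and of $J_2$ in $X_2$
combine to a placement $\pi$ of $J$ in $X$. Conversely, every such $\pi$ splits
in this way, with $J_i=\pi^{-1}(X_i)$. If $I_e\subseteq X_i$, then $e^\pi$ is
unchanged when $\pi$ is restricted to $J_i$. If $I_e=X$, then
$e^\pi=J\cup D_e^*$ for every $\pi$. It follows that all the listed collections
are contained in $\fS(X,J,c)$.

Now take a member of $\fS(X,J,c)$, given by $\pi$ and $\cT$. If some $e\in\cT$
has $I_e=X$, then removing $e$ from $\cT$ shows that the member is of type~3.
Otherwise, if $X$ is a leaf, then $\cT=\emptyset$ and the member is of type~1.
In the remaining case every $I_e$ with $e\in\cT$ lies in $X_1$ or in $X_2$.
Splitting $\pi$ and $\cT$ accordingly shows that the member is of type~2. This
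proves the claim.
\end{description}

We compute collections $\fR(X,J,c)$ from the leaves upwards, and for each node
in order of increasing $c$. We evaluate the union in the claim with $\fR$ in
place of $\fS$, and prune the result. By Lemma~\ref{lem:rules} and induction,
$\fR(X,J,c)$ represents $\fS(X,J,c)$. So it remains only to look for a test
cover in $\fR(V,[q],t)$.

There are $O(nk^3)$ triples $(X,J,c)$. Each collection to be pruned has
$O(k^2K^2+mK)$ members. The time spent for fixed $t$ and $\varphi$ is therefore
$K^3(n+m)^{O(1)}$, and the theorem follows.
\end{proof}

\section{No single-exponential algorithm for {\sc Test Cover}}\label{sec:hard}

We first describe the gadget. For an integer $d\ge1$, let
$Z=\{0,1,\sx,\ast\}^d$. For $i\in[d]$ and a symbol $\sigma$, let
$Z_i^\sigma=\{z\in Z:z_i=\sigma\}$; this set has $4^{d-1}$ elements. An
\emph{$i$-port} is a subset of $Z$ which contains $Z_i^1$ and is disjoint from
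$Z_i^0$. The \emph{left message} of an $i$-port $a$ is $a\cap Z_i^\sx$, and its
\emph{right message} is $Z_i^\sx\setminus a$. The message is unaffected by
which elements of $Z_i^\ast$ belong to the port.

\begin{lemma}\label{lem:gadget}
The following hold.
\begin{enumerate}
\item Let $a_i$ and $b_i$ be $i$-ports for each $i\in[d]$, and suppose that
these $2d$ sets form a test cover of $Z$. Then, for every $i$, the left message
of $a_i$ equals the right message of $b_i$.
\item Let $\mu_i\subseteq Z_i^\sx$ be arbitrary, for each $i\in[d]$. Then there
are $i$-ports $a_i$ with left message $\mu_i$ and $b_i$ with right message
$\mu_i$, such that these $2d$ sets form a test cover of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Map each $z\in Z$ to the vector in $\{0,1\}^{2d}$ which records the ports
containing it. This map is injective and $|Z|=2^{2d}$, so it is bijective.
Hence exactly $4^{d-1}$ elements lie in both $a_i$ and $b_i$, and exactly
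$4^{d-1}$ lie in neither. These must be the elements of $Z_i^1$ and of $Z_i^0$,
respectively. Thus each element of $Z_i^\sx$ lies in exactly one of $a_i$ and
$b_i$, as required.

2. We construct the ports for $i=1,\dots,d$ in turn. Let
$\psi_i(z)\in\{0,1\}^{2i}$ record which of $a_1,b_1,\dots,a_i,b_i$ contain $z$.
We maintain the property that
\[
z\mapsto(\psi_i(z),z_{i+1},\dots,z_d)
\]
is a bijection from $Z$ to $\{0,1\}^{2i}\times\{0,1,\sx,\ast\}^{d-i}$. This is
trivial for $i=0$, and for $i=d$ it says that we have a test cover.

In step $i$, group the elements of $Z$ by the value of
$(\psi_{i-1}(z),z_{i+1},\dots,z_d)$. By the property for $i-1$, every group has
four elements, one for each value of $z_i$. Put the element with $z_i=1$ into
both $a_i$ and $b_i$, and the element with $z_i=0$ into neither. Put the
element with $z_i=\sx$ into $a_i$ alone if it belongs to $\mu_i$, and into
$b_i$ alone otherwise. Put the element with $z_i=\ast$ into the other one of
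the two sets alone. The messages are as required. In every group the four
elements receive the four different patterns, so the property holds for $i$.
\end{proof}

A \emph{binary CSP} has variables with a common domain $[D]$, where $D\ge4$,
and $p\ge1$ constraints. Each constraint is on two distinct variables and lists
the allowed pairs of values. The question is whether some assignment satisfies
all the constraints.

\begin{lemma}\label{lem:reduction}
Given a binary CSP, we can construct in time $(pD)^{O(1)}$ a hypergraph $H$ and
an integer $t$, such that the CSP is satisfiable if and only if $H$ has a test
cover with at most $t$ edges. The number of vertices of $H$ is
\[
O\Bigl(\Bigl(1+\frac{p}{\log\log D}\Bigr)\log D\Bigr).
\]
\end{lemma}
\begin{proof}
Let $d$ be the least integer with $4^{d-1}\ge\log D$. Then $4^{d-1}<4\log D$
and $d>\frac12\log\log D$. For each $i\in[d]$, fix an injective map $\gamma_i$
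from $[D]$ to the subsets of $Z_i^\sx$.

For every variable, list the constraints in which it occurs. For every two
consecutive constraints in this list, create a \emph{check} of that variable,
with one of the two as its left constraint and the other as its right
constraint. The CSP is satisfiable if and only if we can choose an allowed pair
for each constraint so that, in every check, the two chosen pairs give the same
value to the checked variable.

There are at most $2p$ checks, and each constraint takes part in at most four.
So each check shares a constraint with at most six others. We can therefore
divide the checks greedily into seven sets, in each of which no constraint
takes part twice. Divide these sets into \emph{batches} of $d$ checks, leaving
at most seven incomplete batches. Complete those with dummy checks, each
between two new constraints which allow all pairs and use only new variables.
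We now have $g\le2p/d+7$ batches and $p'\le p+14d$ constraints. Every batch
involves $2d$ distinct constraints.

The vertex set of $H$ consists of a copy $Z(\beta)$ of $Z$ for each batch
$\beta$, a vertex $y_c$ for each constraint $c$, and one further vertex $y_0$.
Thus $n=g4^d+p'+1$, which is within the stated bound.

Each set $Z(\beta)$ is an edge. In addition, each constraint $c$ has a family
$\cE_c$ of edges, formed in all possible ways as follows. Choose a pair of
values allowed by $c$, and start with the set $\{y_c\}$. For each check in
which $c$ takes part, say the $i$th check of batch $\beta$, add an $i$-port of
$Z(\beta)$ with message $\gamma_i(\alpha)$, where $\alpha$ is the value that
the chosen pair gives to the checked variable. Here we use the left message if
$c$ is the left constraint of the check, and the right message otherwise. The
ports of one edge lie in different copies of $Z$. There are
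$2^{4^{d-1}}<D^4$ ports with a given message, so $|\cE_c|\le D^{18}$. Finally,
put $t=g+p'$.

Suppose that the CSP has a satisfying assignment. For each batch, apply Part~2
of Lemma~\ref{lem:gadget} with $\mu_i=\gamma_i(\alpha_i)$, where $\alpha_i$ is
the value of the variable of its $i$th check. Give $a_i$ to the left constraint
of that check, and $b_i$ to the right constraint. The ports given to $c$,
together with $y_c$, form an edge $e_c\in\cE_c$. The $p'$ edges $e_c$ and the
$g$ edges $Z(\beta)$ form a test cover. Indeed, two vertices of $Z(\beta)$ are
separated by a port, the edge $Z(\beta)$ separates its vertices from all
others, and $e_c$ separates $y_c$ from $y_0$ and from every other $y_{c'}$.

Conversely, let $\cT$ be a test cover with at most $t$ edges. To separate $y_c$
from $y_0$, it must contain an edge $e_c\in\cE_c$. The vertex
$o_\beta=(0,\dots,0)$ of $Z(\beta)$ lies in no port. So, to separate $o_\beta$
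from $y_0$, the set $\cT$ must contain the edge $Z(\beta)$. This accounts for
$t$ edges, and $\cT$ has no others. Hence the only edges of $\cT$ that can cut
$Z(\beta)$ are the edges $e_c$ of the $2d$ constraints of $\beta$, and their
ports form a test cover of $Z(\beta)$. By Part~1 of Lemma~\ref{lem:gadget}, the
two messages in every check are equal. As each $\gamma_i$ is injective, the
allowed pairs from which the edges $e_c$ were formed pass all the checks. So
the CSP is satisfiable.
\end{proof}

If the edges of $H$ do not form a test cover, then the CSP is unsatisfiable. We
can detect this in polynomial time, so our standing assumption on instances
causes no difficulty.

\begin{theorem}\label{thm:hard}
The following hold.
\begin{enumerate}
\item Unless FPT${}={}$W[1], {\sc Test Cover} cannot be solved in time
$2^{O(n)}m^{O(1)}$, and {\sc TestCover}$(n-k)$ cannot be solved in time
$2^{O(k)}(n+m)^{O(1)}$.
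\item If {\sc Test Cover} can be solved in time
$2^{o(n\sqrt{\log n})}m^{O(1)}$, then $\kappa\times\kappa$ {\sc Clique} can be
solved in time $2^{o(\kappa\log\kappa)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Since $k\le n$, it suffices to prove the first assertion. Consider an
instance of {\sc Clique} with $N\ge4$ vertices and parameter $\kappa\ge3$. It
is a binary CSP with $\kappa$ variables, $D=N$ and $p=\binom{\kappa}{2}$. If
$p>\log\log N$, then $N$ is bounded by a computable function of $\kappa$, and
we use brute force. Otherwise Lemma~\ref{lem:reduction} gives an instance with
$n=O(\log N)$ and $m=N^{O(1)}$, where the constants do not depend on $\kappa$.
A $2^{O(n)}m^{O(1)}$ algorithm decides it in time $N^{O(1)}$. Thus such an
algorithm would put {\sc Clique} in FPT.

2. We may assume that $\kappa$ is large. Divide the rows of the array into
$h=\lceil\sqrt{\log\kappa}\,\rceil$ groups of at most $\lceil\kappa/h\rceil$
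rows each. Introduce one variable per group, whose value selects a cell in each
row of the group. For every two groups, add the constraint that all the cells
selected in them form a clique. We may take $D=\kappa^{\lceil\kappa/h\rceil}$,
so that $\log D=\Theta(\kappa\sqrt{\log\kappa})$ and
$p=\binom h2=O(\log\log D)$. In time $D^{O(1)}=2^{o(\kappa\log\kappa)}$,
Lemma~\ref{lem:reduction} gives an instance with
$n=O(\kappa\sqrt{\log\kappa})$ and $m=D^{O(1)}$. Since
$n\sqrt{\log n}=O(\kappa\log\kappa)$, the claim follows.
\end{proof}

A set $S$ of vertices of a graph $G$ is \emph{locating-dominating} if the
vertices outside $S$ have nonempty and pairwise distinct neighbourhoods in $S$.
{\sc Locating-Dominating Set} asks whether there is such a set of at most a
given size. It can be solved in time $2^{O(\nu\log\nu)}|V(G)|^{O(1)}$, where
$\nu$ is the vertex cover number of $G$ \cite{CFMT}.

\begin{cor}\label{cor:lds}
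Unless FPT${}={}$W[1], {\sc Locating-Dominating Set} cannot be solved in time
$2^{O(\nu)}|V(G)|^{O(1)}$.
\end{cor}
\begin{proof}
Take the hypergraph $H$ constructed in Part~1 of Theorem~\ref{thm:hard}. As
$\kappa\ge3$, every constraint takes part in a check. Let $G$ be the incidence
graph of $H$ with $y_0$ removed, and extend it as follows. Put
$b=\lceil\log m\rceil+2$, and add adjacent vertices $w_j,w_j'$ for each
$j\in[b]$. Join the members of $\cE$ to pairwise distinct subsets of
$\{w_1,\dots,w_b\}$, each of size at least two. Then $\nu\le n+b=O(\log N)$. It
suffices to show that the CSP is satisfiable if and only if $G$ has a
locating-dominating set of size at most $t+b$.

If the CSP is satisfiable, then a test cover of size $t$ together with
$w_1,\dots,w_b$ is such a set. Conversely, let $S$ be such a set. The closed
neighbourhoods of the $t+b$ vertices $y_c$, $o_\beta$ and $w_j'$ are pairwise
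disjoint. So $S$ consists of exactly one element from each of them.

Fix a batch $\beta$. The $4^d-1>2^{2d-1}$ vertices of $Z(\beta)$ other than
$o_\beta$ lie outside $S$, and so they are pairwise separated by edges of $H$
that belong to $S$. This takes at least $2d$ edges cutting $Z(\beta)$. Hence
$S$ contains an edge of $\cE_c$ for each of the $2d$ constraints $c$ of
$\beta$. The ports of these edges also separate $o_\beta$ from the rest of
$Z(\beta)$. If $o_\beta\notin S$, this follows from the definition of a
locating-dominating set. If $o_\beta\in S$, then the edge $Z(\beta)$ is not in
$S$, so every other vertex of $Z(\beta)$ must lie in one of the ports, whereas
$o_\beta$ does not. Thus the ports form a test cover of $Z(\beta)$, and the CSP
is satisfiable, as in Lemma~\ref{lem:reduction}.
\end{proof}

Finally, the gadget shows that the bounds of Section~\ref{sec:cert} are optimal
up to a constant factor in the exponent. This needs no complexity assumption.

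\begin{proposition}\label{prop:opt}
Let $d,g\ge1$, $r=4^d$ and $n=gr$. There is a hypergraph with $n$ vertices and
$m\le g2^r$ edges, each of size at most $r$, such that:
\begin{enumerate}
\item some collection with $r^{n/8}$ members is represented by no proper
subcollection, and
\item every list of certificates with the property in Theorem~\ref{thm:cert}
has at least $r^{n/8}$ members.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $g$ disjoint copies of $Z$, and let the edges be these copies and all
their ports. Let $\mu$ be a choice of a message for each copy and each
$i\in[d]$. There are $2^{gd4^{d-1}}=r^{n/8}$ such choices. Apply Part~2 of
Lemma~\ref{lem:gadget} in every copy. Let $\cA_\mu$ consist of the $g$ copies
and all the resulting ports $a_i$, and let $\cB_\mu$ consist of all the ports
$b_i$. By Lemma~\ref{lem:gadget}, $\cA_\mu\cup\cB_{\mu'}$ is a test cover if
and only if $\mu=\mu'$. Hence no member of the collection of all $\cA_\mu$ can
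be omitted, and no certificate serves two different pairs $(\cA_\mu,\cB_\mu)$.
\end{proof}

For $g=2^r$ we have $m\le n^2$ and $r=\Omega(\log(n+m))$. So the bound in terms
of $\log(n+m)$ is optimal too, already for polynomially many edges.

\section{Discussion}\label{sec:d}

We have shown that {\sc Test Cover} and {\sc TestCover}$(n-k)$ are
single-exponential for edges of bounded size, and that in general they are not,
unless FPT${}={}$W[1]. The general case is not settled exactly: the exponent is
$O(n\log n)$, and our strongest conditional lower bound is of order
$n\sqrt{\log n}$. By Lemma~\ref{lem:reduction}, for $0<\varepsilon<1$, an
algorithm with running time $2^{O(n\log^{1-\varepsilon}n)}m^{O(1)}$ would solve
every binary CSP with $p=\lfloor\log\log D\rfloor$ constraints in time
$D^{O(p^{1-\varepsilon})}$.

The hard instances in Theorem~\ref{thm:hard} have exponentially many edges. Can
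{\sc Test Cover} be solved in time $2^{O(n)}$ when $m$ is polynomial in $n$? By
Proposition~\ref{prop:opt}, this cannot be achieved just by improving the bound
in Corollary~\ref{cor:rep}. Lastly, the announced subexponential algorithms for
satisfiability yield subexponential parameterized algorithms for packing sets
of bounded size \cite{KPSZ}. We leave open whether they also yield a
$2^{o(k)}(n+m)^{O(1)}$ algorithm for {\sc Test-$r$-Cover}$(n-k)$ for every
fixed $r$.

\begin{thebibliography}{99}

\bibitem{AMS} N. Alon, A. Moitra, and B. Sudakov, Nearly complete graphs
decomposable into large induced matchings and their applications.
J. Eur. Math. Soc. 15 (2013), 1575--1596.

\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick, Color-coding.
J. ACM 42 (1995), 844--856.

\bibitem{BE} L. Barenboim and M. Elkin, Sublogarithmic distributed MIS
algorithm for sparse graphs using Nash-Williams decomposition.
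Distrib. Comput. 22 (2010), 363--379.

\bibitem{BFRS} M. Basavaraju, M.C. Francis, M.S. Ramanujan, and S. Saurabh,
Partially polynomial kernels for Set Cover and Test Cover.
SIAM J. Discrete Math. 30 (2016), 1401--1423.

\bibitem{Bon72} J.A. Bondy, Induced subsets.
J. Combin. Theory Ser. B 12 (1972), 201--202.

\bibitem{CFMT} D. Chakraborty, F. Foucaud, D. Majumdar, and P. Tale,
Structural parameterization of Locating-Dominating Set and Test Cover.
arXiv:2411.17948.

\bibitem{Claude} Claude (Anthropic), A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, 2026.

\bibitem{CGJMY} R. Crowston, G. Gutin, M. Jones, G. Muciaccia, and A. Yeo,
Parameterizations of Test Cover with bounded test sizes. arXiv:1209.6528.

\bibitem{CGJSY} R. Crowston, G. Gutin, M. Jones, S. Saurabh, and A. Yeo,
Parameterized study of the Test Cover problem. In {\em MFCS 2012},
Lect. Notes Comput. Sci. 7464 (2012), 283--295.

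\bibitem{Book} M. Cygan, F.V. Fomin, {\L}. Kowalik, D. Lokshtanov, D. Marx,
M. Pilipczuk, M. Pilipczuk, and S. Saurabh, Parameterized Algorithms.
Springer, 2015.

\bibitem{De} K.M.J. De Bontridder, B.V. Halld\'orsson, M.M. Halld\'orsson,
C.A.J. Hurkens, J.K. Lenstra, R. Ravi, and L. Stougie, Approximation algorithms
for the test cover problem. Math. Program. 98 (2003), 477--491.

\bibitem{FLPS} F.V. Fomin, D. Lokshtanov, F. Panolan, and S. Saurabh, Efficient
computation of representative families with applications in parameterized and
exact algorithms. J. ACM 63 (2016), Article 29.

\bibitem{GJ79} M.R. Garey and D.S. Johnson, Computers and Intractability.
Freeman, 1979.

\bibitem{GMY} G. Gutin, G. Muciaccia, and A. Yeo, (Non-)existence of polynomial
kernels for the Test Cover problem.
Inform. Process. Lett. 113 (2013), 123--126.

\bibitem{KK} T. Koana and S. Kumabe, On problems exactly as hard as
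FPT${}={}$W[1]. arXiv:2612.10657.

\bibitem{KPSZ} M. Kundu, F. Panolan, S. Saurabh, and M. Zehavi, After ETH:
Canonical sparsification for set packing and covering. arXiv:2612.10660.

\bibitem{LMS} D. Lokshtanov, D. Marx, and S. Saurabh, Slightly superexponential
parameterized problems. SIAM J. Comput. 47 (2018), 675--702.

\bibitem{Molter} H. Molter, Running-time lower bounds under FPT${}\ne{}$W[1].
arXiv:2611.26080.

\bibitem{Monien} B. Monien, How to find long paths efficiently.
Ann. Discrete Math. 25 (1985), 239--254.

\bibitem{MS85} B.M.E. Moret and H.D. Shapiro, On minimizing a set of tests.
SIAM J. Sci. Statist. Comput. 6 (1985), 983--1003.

\bibitem{OpenAI} OpenAI, The Exponential Time Hypothesis is false.
Preprint, October 2026.

\bibitem{Szeider} S. Szeider, After ETH: the $k\times k$ Clique Hypothesis.
Preprint, 2026.

\end{thebibliography}
\end{document}
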